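# A Convergent Ising Expansion for the Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an expansion of the half-filled Hubbard model about the Néel state that converges at the Hubbard point for every $U\ge0$ and in every dimension. The hopping is switched on as $\lambda t$ while a staggered field is switched off as $h_0\sqrt{1-\lambda^2}$, with $h_0$ at least half the bandwidth. We prove that the derivative of the ground state energy is then a Stieltjes series in $\lambda^2$. Its Padé approximants give increasing lower bounds on the energy per site, and on the square lattice the $n$th bound is within $2t/n$ of the exact value. The series for the local moment and the sublattice magnetization also converge. The magnetization fixes the amplitude of the $n^{-3/2}$ decay of the energy coefficients. Neither a gap nor long range order is assumed.

## I. INTRODUCTION

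The half-filled Hubbard model is the standard description of an antiferromagnetic Mott insulator. At the particle-hole symmetric chemical potential its Hamiltonian is

$$
H=K+U\sum_i\left(n_{i\uparrow}-\tfrac12\right)\left(n_{i\downarrow}-\tfrac12\right),\qquad
K=-t\sum_{\langle i,j\rangle,\sigma}\left(c^\dagger_{i\sigma}c_{j\sigma}+\mathrm{h.c.}\right).\tag{1}
$$

We work on the $d$-dimensional hypercubic lattice, with $U\ge0$ and $t=1$. No exact solution is known for $d\ge2$.

Shi and Singh [1] studied the square lattice by adding an Ising exchange that selects the Néel state. They expanded to eleventh order in a parameter $\lambda$ that turns on the hopping and removes the exchange, and extrapolated to $\lambda=1$ with Padé approximants. This procedure assumes that the gap stays open for $\lambda<1$, and its errors are estimated from the spread of the approximants. Zheng *et al.* [2] later added a staggered field, also removed linearly in $\lambda$. Numerical benchmarks have since become much more precise [3], and semidefinite programs give rigorous lower bounds on the energy [4]. To our knowledge, however, convergence of such expansions has been proved only for small $\lambda$ [5].

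Two recent theorems bear on the problem. Rayudu, Misawa, Zhao and Takahashi [6] proved a Lee–Yang theorem for fermions, together with a gap proportional to the field. For Eq. (1) it places the zeros of the partition function in a complex staggered field on the imaginary axis (see also Ref. [7]). Mishra and Senthilkumar [8] proved Néel order at sufficiently large $U$ for $d\ge2$, using Ref. [9] when $d=2$. Neither statement locates the singularities in the complex $\lambda$ plane, and these decide whether a series converges.

In this paper we find a path from the Néel state to the Hubbard model along which *all* singularities lie on the real half-line $\lambda^2\ge1$, for every $U\geq0$. The series for the energy, local moment and sublattice magnetization then sum to their exact values at $\lambda=1$. Padé approximants bracket the energy with an explicit error. The use of a Lee–Yang theorem to turn a series into a moment problem goes back to work on the classical Ising model [10]. The new ingredient is a path that varies the hopping and the field together and keeps the zeros real.

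Section II defines the expansion and finds its domain of analyticity. Section III states and proves the main theorem. Sections IV and V treat the susceptibility and the spin stiffness, and Sec. VI is a summary.

## II. ISING EXPANSION IN A STAGGERED FIELD

Let $\epsilon(i)=\pm1$ on the two sublattices and $\sigma_i^z=n_{i\uparrow}-n_{i\downarrow}$. On a torus of even side with $N$ sites, consider

$$
H(\lambda,h)=\lambda K+U\sum_i\left(n_{i\uparrow}-\tfrac12\right)\left(n_{i\downarrow}-\tfrac12\right)-h\sum_i\epsilon(i)\sigma^z_i .\tag{2}
$$

Let $w=2d$ be half the bandwidth. We expand along the ellipse

$$
x=\lambda^2,\qquad h=h_0\sqrt{1-x},\qquad h_0\ge w .\tag{3}
$$

At $x=0$ the unique ground state is the Néel state. At $x=1$ we recover Eq. (1).

Label the modes by $a=(i,\sigma)$, with $\sigma=\pm1$, and put

$$
\eta_a=\epsilon(i)\sigma,\qquad S_a=\eta_a(2n_a-1)=\pm1 .
$$

Write $K=\sum T_{aa'}c_a^\dagger c_{a'}$. The matrix $T$ is real and symmetric, anticommutes with the diagonal matrix $\eta$, and has $\|T\|\le w$. The field term is $-h\sum_a\eta_an_a$. The interaction is $-\frac U4\sum_iS_{i\uparrow}S_{i\downarrow}$, which is ferromagnetic in the variables $S_a$.

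The partition function $Z=\mathrm{Tr}\,e^{-\beta H}$, taken over Fock space, is even in $\lambda$ and in $h$ separately. This follows from the transformations $c_a\to\eta_ac_a$ and $c_a\to\eta_ac_a^\dagger$, respectively.

For real $\lambda$ and $h$, let $e(\lambda,h)$ be the ground state energy per site as $N\to\infty$. It is concave, it is even in each variable, and

$$
|e(\lambda,h)-e(\lambda',h')|\le w|\lambda-\lambda'|+|h-h'| .\tag{4}
$$

At $h=0$ the energy is a convex function of the density, symmetric about half filling. Hence $e(1,0)$ is the half-filled ground state energy.

### A. Zeros of the partition function

We need the Lee–Yang property for *complex* hopping. For real hopping it is the theorem of Ref. [6]. The proof below combines an indefinite quadratic form, familiar from the fermion sign problem [11], with the classical argument for ferromagnetic pair couplings [12].

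**Lemma 1.** *Let $W_{aa'}\ge0$, let $V$ be any complex matrix, and let*

$$
H=\sum_{a,a'}(\lambda T+V-h\eta)_{aa'}c_a^\dagger c_{a'}-\sum_{a<a'}W_{aa'}S_aS_{a'} .
$$

*If $\operatorname{Re}h>w|\operatorname{Im}\lambda|+\|V\|$, then $\mathrm{Tr}\,e^{-\beta H}\ne0$ for every $\beta>0$.*

*Proof.* Put $k=\lambda T+V-h\eta$ and $Q(v)=v^\dagger\eta v$. By hypothesis the Hermitian matrix

$$
\eta k+k^\dagger\eta=2i(\operatorname{Im}\lambda)\,\eta T+\eta V+V^\dagger\eta-2\operatorname{Re}h
$$

is negative definite. Thus $Q(e^{-\tau k}v)$ increases strictly with $\tau$ when $v\neq0$. Take $\tau=\beta/r$ with $r$ a positive integer, and set $R=e^{-\tau k}$. Then $Q(Rv)>Q(v)$ for $v\ne0$.

Let $\Gamma(R)$ be the second quantization of $R$. Introduce a variable $z_{aj}$ for each mode and time slice, and define

$$
P(z)=\mathrm{Tr}\,[D_r\Gamma(R)\cdots D_1\Gamma(R)],\qquad D_j=\prod_a z_{aj}^{(1-S_a)/2}.
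$$

This polynomial has degree at most one in each variable. We claim that it has no zeros when all $|z_{aj}|\le1$.

Let $A_j$ be diagonal, with entry $z_{aj}$ where $\eta_a=1$ and entry $1$ where $\eta_a=-1$. Let $B_j$ be diagonal with the two cases exchanged. For nonzero $z_{aj}$ we have $D_j=\det A_j\,\Gamma(A_j^{-1}B_j)$, so

$$
P(z)=\Big(\prod_j\det A_j\Big)\det\left(1+A_r^{-1}B_rR\cdots A_1^{-1}B_1R\right).
$$

By block elimination, this is the determinant of the linear system

$$
A_jv_j=B_jRv_{j-1}\quad(j=1,\dots,r),\qquad v_0=-v_r .
$$

By continuity the same holds when some $z_{aj}$ vanish.

Suppose all $|z_{aj}|\le1$. In any solution, $|(v_j)_a|\ge|(Rv_{j-1})_a|$ where $\eta_a=1$, and the reverse inequality holds where $\eta_a=-1$. Therefore

$$
Q(v_j)\ge Q(Rv_{j-1})\ge Q(v_{j-1}).
$$

The last inequality is strict unless $v_{j-1}=0$. Since $Q(v_r)=Q(v_0)$, every $v_j$ vanishes. This proves the claim.

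Next insert a factor $\exp[\tau W_{aa'}(S_aS_{a'}-1)]$ in slice $j$. Write $z=z_{aj}$ and $z'=z_{a'j}$, and fix the other variables in the closed unit disc. The insertion replaces

$$
c_0+c_1z+c_2z'+c_3zz'\quad\text{by}\quad c_0+y(c_1z+c_2z')+c_3zz',
$$

where $y=e^{-2\tau W_{aa'}}\in(0,1]$. For $|z|,|z'|\le1$, the old polynomial at $(\zeta z,\zeta z')$ has no zeros with $|\zeta|\le1$. It therefore equals $c_0(1-p\zeta)(1-q\zeta)$, with $c_0\neq0$ and $|p|,|q|<1$. The new polynomial at $(z,z')$ is

$$
c_0\,[(1-yq)-p(y-q)] .
$$

This is nonzero, because $1-yq\ne0$ and

$$
|1-yq|^2-|y-q|^2=(1-y^2)(1-|q|^2)\ge0 .
$$

We may thus insert all the interaction factors, one at a time, and then set every $z_{aj}=1$. Up to a positive constant, the result is the Trotter approximation to $\mathrm{Tr}\,e^{-\beta H}$, and it is nonzero.

As $r\to\infty$ these approximations converge locally uniformly on the convex open set of allowed $(\lambda,h,V)$. The limit is positive when $H$ is Hermitian, so by Hurwitz's theorem it has no zeros. ∎

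### B. The thermodynamic limit

Let $\mathcal D$ be the convex domain $\operatorname{Re}h>w|\operatorname{Im}\lambda|$. We will use the following form of Vitali's theorem twice.

*Suppose that analytic functions $f$ on $\mathcal D$ have real parts bounded below, uniformly on compact sets, and converge at the real points of $\mathcal D$. Then they converge, with all derivatives, uniformly on compact sets.*

To obtain this form, apply the usual theorem to $e^{-f}$. The limit has no zeros by Hurwitz's theorem.

**Lemma 2.** *The function $e(\lambda,h)$ extends analytically to $\mathcal D$. There $m=-\partial_he$ and $e$ satisfy*

$$
\operatorname{Re}m(\lambda,h)>0,\qquad \operatorname{Re}e(\lambda,h)\ge e(\operatorname{Re}\lambda,\operatorname{Re}h).\tag{5}
$$

*Proof.* By Lemma 1, $f=-(\beta N)^{-1}\ln Z$ is analytic on $\mathcal D$. We take the branch that is real at real points. In a basis where $H$ is triangular, Peierls' inequality gives

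$$
|Z(\lambda,h)|\le Z(\operatorname{Re}\lambda,\operatorname{Re}h).
$$

Thus $\operatorname{Re}f(\lambda,h)\ge f(\operatorname{Re}\lambda,\operatorname{Re}h)$. Letting $\beta\to\infty$ and then $N\to\infty$, Vitali's theorem gives the extension and the second inequality.

At fixed $\lambda$, $Z$ is an entire function of $h^2$ of order at most $\frac12$. Hadamard's factorization theorem gives

$$
\partial_h\ln Z=\sum_\xi\frac1{h-\xi},
$$

where the zeros are summed in pairs $\pm\xi$. Each zero has $\operatorname{Re}\xi\le w|\operatorname{Im}\lambda|$, so each term has positive real part on $\mathcal D$. In the limit, $\operatorname{Re}m\ge0$. Since $m(0,h)=1$, the minimum principle makes the inequality strict. ∎

We can now explain the choice (3). Let $\Omega=\mathbb C\setminus[1,\infty)$. Every $x\in\Omega$ can be written as $x=\lambda^2$ with $\lambda=\sin(\alpha+i\gamma)$ and $|\alpha|<\pi/2$. Then $h=h_0\cos(\alpha+i\gamma)$, and

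$$
\operatorname{Re}h-w|\operatorname{Im}\lambda|=\cos\alpha\,\big(h_0\cosh\gamma-w|\sinh\gamma|\big)>0 .\tag{6}
$$

So *the complexified ellipse lies in $\mathcal D$ over the whole cut plane $\Omega$.*

## III. GROUND STATE PROPERTIES

The ground state energy and the spontaneous sublattice magnetization are

$$
E_g=e(1,0),\qquad M=\lim_{h\downarrow0}m(1,h).
$$

Our $M$ is the $2M^+$ of Ref. [1]. For $U>0$, the squared local moment is $\ell=\langle(\sigma_i^z)^2\rangle=\frac12-2\partial_Ue$. The energy is homogeneous of degree one in $(\lambda,U,h)$, so

$$
\ell=\tfrac12-\tfrac2U\,(e-\lambda\,\partial_\lambda e+hm).\tag{7}
$$

We put $L=\lim_{h\downarrow0}\ell(1,h)$. The existence of this limit is shown below.

Along the path (3), the functions $e$, $m$ and $\ell$ become

$$
\mathcal E(x)=\sum_ne_nx^n,\qquad \mathcal M(x)=\sum_nm_nx^n,\qquad \mathcal L(x)=\sum_nl_nx^n .
$$

They are analytic on $\Omega$, by Lemma 2, Eq. (6) and evenness in $\lambda$. The finite-volume Taylor coefficients converge to $e_n$, $m_n$ and $l_n$. These are therefore the ordinary linked-cluster coefficients [13] of perturbation theory about the Néel state. We also define $G(x)=\mathcal M(x)/\sqrt{1-x}$.

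**Theorem.** *Let $d\ge1$, $U\ge0$ and $h_0\ge w$.*

*(a) There are finite positive measures $\mu$ and $\nu$ on $[0,1]$ such that, on $\Omega$,*

$$
\mathcal E'(x)=\int\frac{d\mu(s)}{1-sx},\qquad G(x)=\int\frac{d\nu(s)}{1-sx}.\tag{8}
$$

*In particular, $ne_n=\int s^{n-1}d\mu\ge0$ for $n\ge1$.*

*(b) Let $P_n$ be the $[n-1/n]$ Padé approximant to $\mathcal E'$, which is determined by $e_1,\dots,e_{2n}$. Put $E_n=e_0+\int_0^1P_n(x)\,dx$. Then*

$$
E_n\le E_{n+1}\le E_g\le E_n+\frac{h_0}{2n}.\tag{9}
$$

*(c) The series converge at the Hubbard point:*

$$
\sum_ne_n=E_g,\qquad\sum_nm_n=M,\qquad\sum_nl_n=L\quad(\text{the last for }U>0).\tag{10}
$$

*Moreover,*

$$
\lim_{n\to\infty}n^{3/2}e_n=\frac{h_0M}{2\sqrt\pi}.\tag{11}
$$

*(d) Let $G_n$ be the $[n-1/n]$ Padé approximant to $G$. For every $u>0$,*

$$
M\le\tanh u\,\coth^2(2nu)\,G_n(\operatorname{sech}^2u)+\tanh(u/2).\tag{12}
$$

*For $u=n^{-1/2}$ the right side tends to $M$.*

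### A. The Stieltjes property

Take $\beta$ and $N$ finite. Since $Z$ is even in $\lambda$ and in $h$, its restriction to the path is an entire function $Z(x)$. The norm of the Hamiltonian grows at most as $|x|^{1/2}$, so $Z(x)$ has order at most $\frac12$. By Lemma 1 and Eq. (6), all its zeros lie in $[1,\infty)$. Hadamard's theorem gives

$$
Z(x)=Z(0)\prod_j(1-s_jx),\qquad 0<s_j\le1,\qquad\sum_js_j<\infty .
$$

The free energy per site along the path therefore satisfies

$$
\frac{df}{dx}=\frac1{\beta N}\sum_j\frac{s_j}{1-s_jx}.
$$

This has the form (8). As $\beta\to\infty$ and then $N\to\infty$, the left side converges on $\Omega$. The total mass of the measure is the value at $x=0$, so it stays bounded. A weakly convergent subsequence of the measures gives $\mu$.

For $G$, consider the harmonic function

$$
\vartheta(x)=\arg\mathcal M(x)-\arg\sqrt{1-x},\qquad\operatorname{Im}x>0 .
$$

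It is bounded, because $|\arg\mathcal M|<\pi/2$ by Eq. (5). On $(-\infty,1)$ the function $\mathcal M$ is real by reflection, hence positive, and $\vartheta\to0$ there. On $(1,\infty)$ we have $\arg\sqrt{1-x}\to-\pi/2$, so the limit points of $\vartheta$ lie in $[0,\pi]$. The maximum principle for bounded harmonic functions allows the two exceptional boundary points $1$ and $\infty$. It gives $0\le\vartheta\le\pi$.

Thus $G$ is analytic on $\Omega$, positive on $(-\infty,1)$, and has $\operatorname{Im}G\ge0$ in the upper half-plane. Every such function has the form [14]

$$
c+\int_{[1,\infty)}\frac{d\sigma(y)}{y-x},\qquad c\ge0,\quad\sigma\ge0 .
$$

Substituting $s=1/y$, with an atom at $s=0$ for the constant, proves (a).

### B. Bounds on the energy

We first recall the standard error estimate for Padé approximants to a Stieltjes series [15]. Let $F(x)=\int d\mu/(1-sx)$, and let $\mu_n$ be the $n$-point Gauss quadrature rule for $\mu$. If $\mu$ has fewer than $n$ support points, take $\mu_n=\mu$. The rule has positive weights and is exact through degree $2n-1$. Its transform $F_n(x)=\int d\mu_n/(1-sx)$ is the $[n-1/n]$ approximant.

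Fix $0<x<1$, and let $\phi$ be a real polynomial of degree at most $n$ with $\phi(1/x)=1$. Then $(1-\phi^2)/(1-sx)$ is a polynomial in $s$ of degree at most $2n-1$, so

$$
F-F_n=\int\frac{\phi^2\,d\mu}{1-sx}-\int\frac{\phi^2\,d\mu_n}{1-sx}.
$$

The last integral is nonnegative, and it vanishes when $\phi$ vanishes at the nodes. Hence

$$
F(x)-F_n(x)=\min_\phi\int\frac{\phi(s)^2\,d\mu(s)}{1-sx}.
$$

It follows that $F_n\le F_{n+1}\le F$. Now write $x=\operatorname{sech}^2u$, so that $2/x-1=\cosh2u$. Choose $\phi(s)=\mathsf T_n(2s-1)/\cosh(2nu)$, where $\mathsf T_n$ is the Chebyshev polynomial. This gives

$$
0\le F(x)-F_n(x)\le F(x)\operatorname{sech}^2(2nu).\tag{13}
$$

To apply this to the energy, note that

$$
\mathcal E'(x)=\frac{\partial_\lambda e}{2\lambda}+\frac{h_0\,m}{2\sqrt{1-x}}.\tag{14}
$$

For $0<x<1$ we have $m\le1$. We also have $\partial_\lambda e\le0$, since $e$ is even and concave in $\lambda$. Thus $\mathcal E'(x)\le h_0/(2\sqrt{1-x})$.

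By Eq. (4), $\mathcal E(x)\to E_g$ as $x\uparrow1$. Using Eq. (13) and $\sqrt{1-x}=\tanh u$, we obtain

$$
0\le E_g-E_n=\int_0^1(\mathcal E'-P_n)\,dx\le h_0\int_0^\infty\operatorname{sech}^2u\,\operatorname{sech}^2(2nu)\,du\le\frac{h_0}{2n}.
$$

This proves (b). Since $e_n\ge0$ for $n\geq1$, monotone convergence also gives $\sum e_n=E_g$. Every partial sum is thus a lower bound on $E_g$.

### C. Local moment and sublattice magnetization

We must show that the path reaches the same state as an infinitesimal field at fixed hopping. For $\delta>0$ and $(y,z)\in\mathcal D$, define

$$
\Phi_\delta(y,z)=\frac{e(1+\delta y,\delta z)-e(1,0)}{\delta}.
$$

Equations (4) and (5) give $\operatorname{Re}\Phi_\delta\ge-w|y|-|z|$. At real points $\Phi_\delta$ converges as $\delta\downarrow0$, because it is a bounded difference quotient of a concave function. By Vitali's theorem it converges on $\mathcal D$, with its derivatives, to an analytic function $\Phi$.

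This limit is homogeneous of degree one under positive rescaling. Hence $\nabla\Phi(0,z)$ is constant for $z>0$, and by analyticity for $\operatorname{Re}z>0$. Call the constant $(-\kappa,-M)$. The second component agrees with the definition of $M$. Taking $\delta=|h|$, we find

$$
e\to E_g,\qquad\partial_\lambda e\to-\kappa,\qquad m\to M\tag{15}
$$

whenever $h\to0$ with $|\arg h|\le3\pi/8$ and $(\lambda-1)/|h|\to0$. By Eq. (7), $\ell$ also has a limit under these conditions, and that limit is $L$.

On the path (3), $\lambda-1=O(|1-x|)$ while $|h|=h_0|1-x|^{1/2}$. Thus Eq. (15) applies as $x\to1$ in the sector $|\arg(1-x)|\le3\pi/4$. Using Eq. (14) as well, in this sector

$$
\mathcal M\to M,\qquad\mathcal L\to L,\qquad\sqrt{1-x}\;\mathcal E'\to h_0M/2 .
$$

We now use the transfer theorem of Flajolet and Odlyzko [16]. Suppose that a function is analytic on $\Omega$ and equals $[c+o(1)](1-x)^{-p}$ in this sector, with $p>0$. Then its $n$th Taylor coefficient is $[c+o(1)]\,n^{p-1}/\Gamma(p)$.

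The coefficients of $\mathcal M/(1-x)$ and $\mathcal L/(1-x)$ are the partial sums in Eq. (10), so the case $p=1$ proves their convergence. The case $p=\frac12$, applied to $\mathcal E'$, gives Eq. (11). This proves (c).

For (d), let $0<\lambda<1$ and $h>0$. Concavity, evenness and Eq. (4) give

$$
e(1,h)+Mh\le e(1,0)\le e(\lambda,0)\le e(\lambda,h)+hm(\lambda,h)\le e(1,h)+w(1-\lambda)+hm(\lambda,h).
$$

On the path, $\lambda=\operatorname{sech}u$ and $h=h_0\tanh u$. Since $w\le h_0$, this yields

$$
M\le\mathcal M(x)+\tanh(u/2).
$$

Equation (13), applied to $G$, gives

$$
\mathcal M(x)\le\tanh u\,\coth^2(2nu)\,G_n(x)\le\coth^2(2nu)\,\mathcal M(x).
$$

These inequalities prove Eq. (12). For $u=n^{-1/2}$ we have $\mathcal M(x)\to M$ and $\coth(2nu)\to1$, which completes the proof of the theorem. ∎

### D. Comparisons and low orders

Equation (11) is an exact criterion for Néel order: $M>0$ if and only if $n^{3/2}e_n$ has a nonzero limit. Long range order implies $M>0$ [17]. By Ref. [8], the radius of convergence is therefore exactly one for $d\ge2$ and large $U$.

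The condition $h_0\ge w$ cannot be weakened uniformly in $U$. At $U=0$,

$$
\mathcal E(x)=-\Big\langle\sqrt{h_0^2-x(h_0^2-\omega_{\mathbf k}^2)}\Big\rangle_{\mathbf k},
$$

where $\omega_{\mathbf k}$ is the band energy. Suppose $h_0<w$. The states with $|\omega_{\mathbf k}|\le h_0$ contribute a function analytic on the negative axis. The others contribute a series in $-x$ whose nonconstant terms have one sign and whose radius is $h_0^2/(w^2-h_0^2)$. By Pringsheim's theorem $\mathcal E$ is singular on the negative axis, so (a) fails.

On the square lattice the first coefficients follow from elementary perturbation theory. One hop out of the Néel state costs $\Delta=U+2h$, and

$$
e=-\frac U4-h-\frac{4\lambda^2}\Delta+\frac{\lambda^4}{\Delta^2}\left[\frac{36}\Delta-48\left(\frac1{U+4h}-\frac1{2\Delta}\right)-8\left(\frac1{4h}-\frac1{2\Delta}\right)\right]+O(\lambda^6).
$$

The first term in brackets comes from Pauli exclusion between hops of equal spin, and 36 is the number of closed four-step walks. The other two come from hops of opposite spin on adjacent bonds and on the same bond. For $h_0=4$,

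$$
e_0=-\frac U4-4,\qquad e_1=2-\frac4{U+8},\qquad
e_2=\frac12-\frac1{(U+8)^2}\left(\frac{33}2+\frac{48}{U+16}-\frac{64}{U+8}\right).
$$

At $U=0$ these give $e_1=3/2$ and $e_2=41/128$, in agreement with the free-electron formula.

The bound $E_n$ needs connected clusters of at most $4n$ bonds. An energy bracket of width $\delta$ thus costs $e^{O(1/\delta)}$ arithmetic operations in any fixed dimension. The elementary bounds obtained by diagonalizing cubic blocks cost $e^{O(1/\delta^d)}$. We make no claim to compete in running time with simulation algorithms for Hubbard models, such as those of Ref. [18].

## IV. MAGNETIC SUSCEPTIBILITY

The proof used only that $T$ is real, symmetric, periodic and of finite range, that it anticommutes with $\eta$, and that $\|T\|\le w$. The theorem therefore holds on other periodic bipartite lattices.

It also holds when a uniform transverse field $-b\sum_i\sigma_i^x$ is included in $K$. This term connects $(i,\uparrow)$ to $(i,\downarrow)$, which have opposite $\eta$. With $h_0\ge w=2d+|b|$, Eq. (9) then brackets the energy $E_g(b)$ at every field. It determines the finite-field susceptibility

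$$
4\chi_\perp(b)=\frac{2\,[E_g(0)-E_g(b)]}{b^2}
$$

to within $h_0/(nb^2)$. A spin rotation and the Shiba transformation [19] turn $b$ into a chemical potential. The same expansion thus gives the ground state grand potential of the *attractive* Hubbard model at every chemical potential.

For the zero-field susceptibility, put the field term into the matrix $V$ of Lemma 1. The Vitali argument of Lemma 2 applies on the convex domain

$$
\operatorname{Re}h>w|\operatorname{Im}\lambda|+|b| .
$$

Hence $4\chi_\perp=-\partial_b^2e|_{b=0}$ is analytic on $\mathcal D$. It is even in $\lambda$, as the transformation $c_{i\sigma}\to\epsilon(i)c_{i\sigma}$ shows. Along the path it is therefore analytic on $\Omega$, and its series converges for $|x|<1$. We have not proved that it has a limit as $x\to1$.

## V. SPIN STIFFNESS

Following Ref. [1], twist the spin axis by an angle $\theta$ per lattice spacing in the $y$ direction. In the rotated frame this adds the one-body term

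$$
V=\lambda\left[\left(\cos\tfrac\theta2-1\right)T_y+\sin\tfrac\theta2\;T_y'\right].
$$

Here $T_y$ is the hopping along $y$, and $T_y'$ is a Hermitian spin-flip hopping matrix. Treat the coefficients of $T_y$ and $T_y'$ as independent complex variables. The argument of Sec. IV then shows that $\rho_s=\partial_\theta^2e|_{\theta=0}$ is analytic on $\Omega$ along the path. Its series converges for $|x|<1$.

On the square lattice the diamagnetic part of $\rho_s$ is $-\lambda\,\partial_\lambda e/8$. By Eq. (15) and the transfer theorem, its series converges at $x=1$ to $\kappa/8$. Convergence of the paramagnetic part at $x=1$ remains open.

## VI. SUMMARY

We have shown that the Ising expansion for the half-filled Hubbard model converges at the Hubbard point when the staggered field follows an ellipse with $h_0$ at least half the bandwidth. This holds for all $U\ge0$ and in all dimensions. The energy, local moment and sublattice magnetization are the sums of their series. The Stieltjes property turns Padé extrapolation into a sequence of rigorous bounds, with an energy error of at most $2t/n$ on the square lattice for $h_0=4t$.

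We have not generated long series, and at low order these bounds are much wider than the error bars of Ref. [3]. Finitely many coefficients give only upper bounds on $M$, so we do not prove Néel order at small or intermediate $U$. Whether the original series of Ref. [1], with an Ising exchange and no field, is free of singularities for $0\le\lambda<1$ is also still open.
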